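\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dz}{\,{\rm d}z}
\newcommand{\dt}{\,{\rm d}t}

\begin{document}

\title{A short proof of nonuniqueness for generalised weak solutions of the hydrostatic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the main theorem of [D.W.~Boutros, S.~Markfelder and E.S.~Titi, J.~Nonlinear Sci., 34 (2024), 68]. The theorem joins two smooth solutions of the three-dimensional hydrostatic Euler equations (necessarily of equal momentum) by a generalised weak solution whose barotropic mode, baroclinic mode and vertical velocity each have their own Sobolev regularity.

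We measure the error in the single norm $L^1_tH^{-1}_x$ and remove it by adding sinusoidal shear waves one at a time, each depending on one large parameter. Mikado flows, spatial concentration and paradifferential calculus are not needed. The proof covers all the exponents of the original theorem, and further ones.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 76B03 (primary), 35Q35, 35D30, 35A02 (secondary)

\tableofcontents

\section{Introduction}

\subsection{The problem and its context}

This paper concerns the hydrostatic Euler equations, or inviscid primitive equations,
\begin{align}
\partial_t u+\nabla_h\cdot(u\otimes u)+\partial_z(uw)+\nabla_h p&=0, \label{eq:u}\\
\partial_z p&=0, \label{eq:p}\\
\nabla_h\cdot u+\partial_z w&=0, \label{eq:div}
\end{align}
on $\T^3\times(0,T)$, where $\T=\R/\Z$. Points of $\T^3$ are written $x=(x_h,z)$ with $x_h=(x_1,x_2)$, and $\nabla_h$, $\Delta_h$ act in $x_h$. The unknowns are the horizontal velocity $u\in\R^2$, the vertical velocity $w\in\R$ and the pressure $p$, which is always normalised to have zero spatial mean.

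Boutros, Markfelder and Titi \cite[Theorem~1.4]{BMT} showed that a weak solution of \eqref{eq:u}--\eqref{eq:div} can leave one smooth solution and arrive at another, while retaining Sobolev regularity in a time-integrated sense. Such solutions are therefore nonunique and need not conserve energy. Our aim is to prove this theorem by elementary means.

\subsection{Literature overview}

The viscous primitive equations are globally well-posed \cite{CT}. The inviscid system is locally well-posed for analytic data \cite{KTVZ} and linearly ill-posed in Sobolev spaces \cite{Renardy}. Criteria for its weak solutions to conserve energy were found in \cite{BMT0}. Bounded weak solutions were constructed in \cite{CM}, and bounded solutions obeying the natural local energy inequality in \cite{BMT2}. These two constructions do not give Sobolev regularity.

Convex integration originates with Nash \cite{Nash} and was brought to fluid mechanics by De~Lellis and Sz\'ekelyhidi \cite{DS1,DS2}. Before that, Shnirelman \cite{Shnirelman} had obtained nonunique solutions of the two-dimensional Euler equations from modulated sinusoidal shear flows and forces concentrated in time. Spatial intermittency was introduced in \cite{BV}, and in \cite{MS} it was realised by concentrating the Mikado flows of \cite{DaS}. Temporal intermittency is due to Cheskidov and Luo \cite{CL1,CL2,CL3}, who combine it with concentrated Mikado flows. The proof in \cite{BMT} adapts their schemes to the hydrostatic setting. It is the only earlier proof of the theorem that we know.

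\subsection{Definitions and main result}

\subsubsection{Barotropic and baroclinic modes}

The barotropic and baroclinic modes of a function $f$ on $\T^3$ are, respectively,
\[
\overline f\coloneqq\int_\T f\dz,\qquad \widetilde f\coloneqq f-\overline f .
\]
We regard $\Delta_h^{-1}$ and $\partial_z^{-1}$ as Fourier multipliers, set to zero where their symbols are undefined. The hydrostatic Helmholtz projection (see for instance \cite{HK}) of $f:\T^3\to\R^2$ is
\[
\PP f\coloneqq f-\nabla_h\Delta_h^{-1}\nabla_h\cdot\overline f .
\]
It acts on each Fourier coefficient as an orthogonal projection, so it does not increase any $H^\sigma$ norm. It preserves the mean and annihilates horizontal gradients of functions independent of $z$. Its range consists of the fields with $\nabla_h\cdot\overline f=0$. In particular, \eqref{eq:div} implies $\PP u=u$.

\subsubsection{Notation}

\begin{itemize}
\item We write $L^b(X)$ for $L^b((0,T);X(\T^3))$, and $q'$ for the H\"older conjugate of $q$.
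\item As in \cite{BMT}, $q-\coloneqq(1/q+\delta)^{-1}$. Here $0<\delta\le1$, so that $q-\ge1/2$ when $q\ge1$.
\item We set $\xi^\perp=(-\xi_2,\xi_1)$ and $\nabla_h^\perp=(-\partial_2,\partial_1)$.
\item We use $\|f\|_{H^\sigma}^2=\sum_{k\in\Z^3}\langle k\rangle^{2\sigma}|\widehat f(k)|^2$ with $\langle k\rangle=(1+4\pi^2|k|^2)^{1/2}$, and abbreviate
\[
\|f\|_*\coloneqq\|f\|_{L^1(H^{-1})}.
\]
Thus $\|f\|_{L^1(L^2)}$ bounds the $*$-norm of $f$ and of each of its first spatial derivatives.
\end{itemize}

\subsubsection{Generalised weak solutions}

The following notion is that of \cite[Definition~1.1]{BMT}.

\begin{definition}\label{def:weak}
A \emph{weak solution with regularity parameter} $s>0$ consists of $u\in L^2(L^2)$, $w\in\mathcal D'(\T^3\times(0,T))$ and $p\in L^1(L^1)$ such that $uw\in L^1(B^{-s}_{1,\infty})$ and \eqref{eq:u}--\eqref{eq:div} hold in $\mathcal D'(\T^3\times(0,T))$.
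\end{definition}

In \cite{BMT} the product $uw$ is defined by convolving Fourier coefficients. Our solutions have $u(t),w(t)\in L^2(\T^3)$ for almost every $t$, so the convolutions converge absolutely and $uw$ is the pointwise product. The only fact about Besov spaces that we need is $H^{-1}=B^{-1}_{2,2}\subset B^{-1}_{1,\infty}$, which follows from $L^2(\T^3)\subset L^1(\T^3)$ and $\ell^2\subset\ell^\infty$.

\subsubsection{The result for the 3D inviscid primitive equations}

Testing \eqref{eq:u} with functions of $t$ alone shows that the \emph{momentum} $\int_{\T^3}u\dx$ of any weak solution is constant in time.

\begin{theorem}\label{thm:main}
Let $T>0$, and let $(u_1,w_1,p_1)$ and $(u_2,w_2,p_2)$ be smooth solutions of \eqref{eq:u}--\eqref{eq:div} on $[0,T/2]$ and $[T/2,T]$, respectively, with the same momentum $m$. Let $1\le q_1,q_2,q_3\le\infty$ and $s_1,s_3>0$ satisfy
\begin{equation}\label{eq:constraints}
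q_2>2,\qquad \frac1{q_1}>\frac{1+s_1}{2},\qquad \frac1{q_3}>\frac{1+s_3}{q_2}.
\end{equation}
Then there is a weak solution $(u,w,p)$ with regularity parameter $1$ for which the following hold.
\begin{enumerate}
\item It equals $(u_1,w_1,p_1)$ on $[0,T/4)$ and $(u_2,w_2,p_2)$ on $(3T/4,T]$.
\item For every $0<\delta\le1$,
\begin{align*}
\overline u&\in L^2(L^2)\cap L^{q_1}(H^{s_1}),\\
\widetilde u&\in L^{q_2-}(L^2)\cap L^{q_3-}(H^{s_3}),\\
w&\in L^{q_2'}(L^2)\cap L^{q_3'}(H^{-s_3}).
\end{align*}
\item In addition, $u\in L^2(L^4)$, $p\in L^1(L^2)$ and $uw\in L^1(H^{-1})$.
\end{enumerate}
\end{theorem}

\begin{remark}
Items 1 and 2 are the conclusion of \cite[Theorem~1.4]{BMT}. That theorem assumes the first two conditions in \eqref{eq:constraints}, together with $q_3\le q_1$ and $s_3<s_1$. These assumptions imply our third condition, since they give
\[
\frac1{q_3}\ge\frac1{q_1}>\frac{1+s_1}2>\frac{1+s_3}{q_2}.
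\]
In \eqref{eq:constraints} the barotropic and baroclinic exponents are not coupled.
\end{remark}

\begin{remark}
Equality of the momenta is not written in the statement of \cite[Theorem~1.4]{BMT}, but it is used there when the initial error is expressed as a divergence. It is forced by item~1 and conservation of momentum. For example, no weak solution joins $u_1=0$ to $u_2=(1,0)$. Hence the hypothesis excludes no case in which the conclusion can hold.
\end{remark}

\begin{remark}
Nonuniqueness follows as in \cite{BMT}. If $u_1(\cdot,0)$ is not constant, take $(u_2,w_2,p_2)=(m,0,0)$. The energy then drops from $\|u_1(\cdot,0)\|_{L^2}^2$ to $|m|^2$ between the times $T/4$ and $3T/4$. Replacing $T$ by $4^{-j}T$ and continuing by $(m,0,0)$ gives infinitely many global solutions with the same data.
\end{remark}

\subsection{Further remarks and outline of the paper}

Several ingredients of the proof are borrowed. From \cite{BMT} we keep the division of labour: the barotropic error is cancelled through $\overline u\otimes\overline u$ and the baroclinic error through $\widetilde uw$, with different scalings in time. The temporal pulses, their corrector and the separate control of the product $uw$ along the iteration go back to \cite{CL1,CL2,CL3}. Modulated shear waves appear in \cite{Shnirelman}, the symmetric inverse divergence in \cite{DS2}, and the removal of rank-one pieces in succession in \cite{Nash}.

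The proof in \cite{BMT} uses two families of concentrated Mikado flows, eight oscillation and concentration parameters, two stress tensors measured in different spaces, a bilinear inverse divergence, Calder\'on--Zygmund estimates, an improved H\"older inequality and paraproducts. The following observations remove these tools.
\begin{itemize}
\item Concentration in time alone reaches the whole range \eqref{eq:constraints}. The spatial profile can therefore be a sine.
\item A sine is bounded, so the quadratic errors are small in $L^2_x$ and not only in $L^1_x$. We can thus measure the residual of the equation itself in $L^1(H^{-1})$, and no new stress tensor has to be constructed. In this norm the pressure is removed by an orthogonal projection, and every oscillatory term is estimated by a shift of Fourier coefficients.
\item The residual is a sum of six elementary terms, which can be removed one after another. Interactions between different waves never have to be estimated, and one computation treats all six terms.
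\end{itemize}
We do not treat the viscous and two-dimensional results that are also proved in \cite{BMT}.

Section~\ref{sec:inductive} reduces Theorem~\ref{thm:main} to an inductive proposition, and section~\ref{sec:prelim} contains three elementary lemmas. In section~\ref{sec:pert} we reduce the proposition to a statement about a single wave and define that wave. The estimates are in sections~\ref{sec:est-pert} and~\ref{sec:est-error}.

\section{The inductive proposition}\label{sec:inductive}

We fix the data of Theorem~\ref{thm:main} and put $I\coloneqq(T/4,3T/4)$.

\begin{definition}
A smooth pair $(u,w)$ on $\T^3\times[0,T]$ is \emph{well-prepared} if it satisfies \eqref{eq:div}, has $\int_{\T^3}u\dx=m$ at all times, and equals $(u_1,w_1)$ for $t$ in a neighbourhood of $[0,T/4]$ and $(u_2,w_2)$ for $t$ in a neighbourhood of $[3T/4,T]$. Its \emph{error} is
\begin{equation}\label{eq:E}
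\begin{split}
E(u,w)&\coloneqq\partial_tu+\PP\nabla_h\cdot(u\otimes u)+\partial_z(uw)\\
&\phantom{:}=\partial_tu+\nabla_h\cdot(u\otimes u)+\partial_z(uw)+\nabla_h p[u],
\end{split}
\end{equation}
where $p[u]\coloneqq-\Delta_h^{-1}\nabla_h\cdot\big(\nabla_h\cdot\overline{u\otimes u}\big)$.
\end{definition}

Applying $\PP$ to \eqref{eq:u} shows that a smooth solution has zero error and pressure $p[u]$. Hence the error $E$ of a well-prepared pair satisfies
\begin{equation}\label{eq:Eprops}
E\in C_c^\infty(\T^3\times I;\R^2),\qquad \int_{\T^3}E\dx=0,\qquad \nabla_h\cdot\overline E=0 .
\end{equation}
We collect the quantities that will be made arbitrarily small in
\[
N_\delta(u,w)\coloneqq\max\Big\{\|\overline u\|_{L^{q_1}(H^{s_1})},\ \|\widetilde u\|_{L^{q_2-}(L^2)},\ \|\widetilde u\|_{L^{q_3-}(H^{s_3})},\ \|w\|_{L^{q_2'}(L^2)},\ \|w\|_{L^{q_3'}(H^{-s_3})}\Big\}.
\]
All the time exponents here are at least $1/2$, so $N_\delta^{1/2}$ is subadditive.

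\begin{proposition}\label{prop:inductive}
There is an absolute constant $C$ with the following property. For every well-prepared pair $(u,w)$ and all $0<\delta,\epsilon\le1$ there is a well-prepared pair $(u_+,w_+)$ with
\begin{align}
\|E(u_+,w_+)\|_*+N_\delta(u_+-u,w_+-w)&\le\epsilon, \label{eq:ind1}\\
\|u_+-u\|_{L^2(L^4)}^2+\|u_+w_+-uw\|_*&\le C\|E(u,w)\|_*+\epsilon. \label{eq:ind2}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose smooth functions $\chi_1(t)$ and $\chi_2(t)$, supported in $[0,T/2)$ and $(T/2,T]$ and equal to $1$ on $[0,T/3]$ and $[2T/3,T]$, respectively. Then
\[
u^0\coloneqq m+\chi_1(u_1-m)+\chi_2(u_2-m),\qquad w^0\coloneqq\chi_1w_1+\chi_2w_2
\]
is a well-prepared pair. Obtain $(u^{n+1},w^{n+1})$ from $(u^n,w^n)$ by Proposition~\ref{prop:inductive} with $\delta=\epsilon=2^{-n}$. Then $\|E(u^n,w^n)\|_*=O(2^{-n})$, and for each fixed $\delta$, by H\"older's inequality in time,
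\[
\|u^{n+1}-u^n\|_{L^2(L^4)}^2+\|u^{n+1}w^{n+1}-u^nw^n\|_*+N_\delta(u^{n+1}-u^n,w^{n+1}-w^n)=O(2^{-n}).
\]
Hence $(u^n,w^n)$ converges to a pair $(u,w)$ in all the spaces of item~2. Moreover $u^n\to u$ in $L^2(L^4)$, and $u^nw^n$ converges in $L^1(H^{-1})$ to some $Z$.

Along a subsequence and for almost every $t$, we have $u^n(t)\to u(t)$ and $w^n(t)\to w(t)$ in $L^2$, and $u^n(t)w^n(t)\to Z(t)$ in $H^{-1}$. The first two limits give $u^n(t)w^n(t)\to u(t)w(t)$ in $L^1$. Therefore $uw=Z\in L^1(H^{-1})\subset L^1(B^{-1}_{1,\infty})$.

Next, $u^n\otimes u^n\to u\otimes u$ in $L^1(L^2)$. By Plancherel's theorem $p[u^n]\to p\coloneqq p[u]$ in $L^1(L^2)$, and $p$ is independent of $z$. Passing to the limit in \eqref{eq:E} and \eqref{eq:div} shows that $(u,w,p)$ is a weak solution. Item~1 holds for each $(u^n,w^n,p[u^n])$, and hence for the limit.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

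\subsection{Decomposition of the error}

Let $\xi^1=(1,0)$, $\xi^2=(0,1)$, $\xi^3=(1,1)$ and $\xi^4=(1,-1)$.

\begin{lemma}\label{lem:decomp}
Let $E$ satisfy \eqref{eq:Eprops} and let $\eta>0$. There are $a_1,\dots,a_4,b_1,b_2\in C_c^\infty(\T^3\times I)$ with $\partial_za_j=0$ and $\overline{b_j}=0$ such that
\begin{equation}\label{eq:decomp}
-E=\sum_{j=1}^4\PP\nabla_h\cdot(a_j^2\,\xi^j\otimes\xi^j)+\sum_{j=1}^2\partial_zb_j\,\xi^j .
\end{equation}
They satisfy $\|a_j\|_{L^2(L^4)}^2\le C\|E\|_*+2T\eta$ and $\|b_j\|_*\le\|E\|_*$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Take $(b_1,b_2)\coloneqq-\partial_z^{-1}\widetilde E$. Then the second sum equals $-\widetilde E$, and $\|b_j\|_*\le\|E\|_*$.

The field $f\coloneqq\Delta_h^{-1}\overline E$ is divergence-free. Hence $R\coloneqq\nabla_hf+(\nabla_hf)^T$ is symmetric and trace-free, with $\nabla_h\cdot R=\overline E$ and, by Plancherel's theorem, $\|R\|_{L^1(L^2)}\le C\|E\|_*$. Pick $\chi\in C_c^\infty(I;[0,1])$ with $\chi R=R$, and set
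\[
\rho\coloneqq\sqrt{\eta^2+R_{11}^2+R_{12}^2},\qquad a_{1,2}\coloneqq\chi\sqrt{\rho\mp R_{11}},\qquad a_{3,4}\coloneqq\chi\sqrt{(\rho\mp R_{12})/2}.
\]
The radicands are positive, so these functions are smooth, and
\[
\sum_{j=1}^4a_j^2\,\xi^j\otimes\xi^j=2\chi^2\rho\,\mathrm{Id}-R .
\]
The operator $\PP\nabla_h\cdot$ maps the right-hand side to $-\overline E$. Finally, $\|a_j\|^2_{L^2(L^4)}=\|a_j^2\|_{L^1(L^2)}\le2\|\rho\|_{L^1(L^2)}$, which gives the stated bound.
\end{proof}

\subsection{Spatial oscillation}

\begin{lemma}\label{lem:osc}
For $f\in C^\infty(\T^3)$, $k\in\Z^3$ and $\sigma\in\R$,
\[
\|fe^{2\pi ik\cdot x}\|_{H^\sigma}\le2^{|\sigma|/2}\langle k\rangle^\sigma\|f\|_{H^{|\sigma|}} .
\]
\end{lemma}

\begin{proof}
The multiplication moves the coefficient $\widehat f(l)$ to the frequency $k+l$. The bounds $\langle k+l\rangle\le\sqrt2\langle k\rangle\langle l\rangle$ and $\langle k\rangle\le\sqrt2\langle k+l\rangle\langle l\rangle$ give Peetre's inequality $\langle k+l\rangle^\sigma\le2^{|\sigma|/2}\langle k\rangle^\sigma\langle l\rangle^{|\sigma|}$.
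\end{proof}

\subsection{Intermittency}

Fix $G\in C_c^\infty(\R)$ with support in $(0,1)$ and $\int G^2=1$. Given $\kappa,\nu\ge1$, let $g$ be the $1/\nu$-periodic function that equals $\kappa^{1/2}G(\kappa\nu t)$ on $[0,1/\nu]$, and put
\[
\zeta(t)\coloneqq\int_0^t\big(1-g(\tau)^2\big)\,{\rm d}\tau .
\]

\begin{lemma}\label{lem:time}
For $0<b\le\infty$ we have, with constants independent of $\kappa$ and $\nu$,
\begin{equation}\label{eq:g}
\|g\|_{L^b(0,T)}\lesssim\kappa^{1/2-1/b},\qquad\|\partial_tg\|_{L^1(0,T)}\lesssim\nu\kappa^{1/2},\qquad|\zeta|\le\nu^{-1}.
\end{equation}
If $\phi$ is Lipschitz on $[0,T]$ and vanishes at the endpoints, then
\begin{equation}\label{eq:average}
\Big|\int_0^T(g^2-1)\phi\dt\Big|\le\nu^{-1}\|\partial_t\phi\|_{L^1(0,T)}.
\end{equation}
\end{lemma}

\begin{proof}
At most $(T+1)\nu$ periods cover $[0,T]$. Over one period, $|g|^b$ has integral $\nu^{-1}\kappa^{b/2-1}\int|G|^b$ and $|\partial_tg|$ has integral $\kappa^{1/2}\int|\partial_tG|$. The case $b=\infty$ is immediate. Both $1$ and $g^2$ have integral $1/\nu$ over a period, so $\zeta$ is periodic and $|\zeta|\le1/\nu$. Integration by parts turns the integral in \eqref{eq:average} into $\int_0^T\zeta\,\partial_t\phi\dt$.
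\end{proof}

\section{The velocity perturbation}\label{sec:pert}

\subsection{Reduction to a single wave}

The next lemma adds any one term of \eqref{eq:decomp} to the error, at a cost $M$ that does not depend on the pair being perturbed. It has a horizontal and a vertical case.

\begin{lemma}\label{lem:wave}
Let $(u,w)$ be well-prepared, $\xi\in\Z^2\setminus\{0\}$ and $a\in C_c^\infty(\T^3\times I)$. Suppose that one of the following holds, and define $F$ and $M$ accordingly:
\begin{alignat*}{3}
&\mathrm{(H)}\quad\partial_za=0,\qquad&&F\coloneqq\PP\nabla_h\cdot(a^2\xi\otimes\xi),\qquad&&M\coloneqq2\|a\xi\|_{L^2(L^4)}^2;\\
&\mathrm{(V)}\quad\overline a=0,&&F\coloneqq\partial_za\,\xi,&&M\coloneqq\|a\xi\|_* .
\end{alignat*}
Then there are well-prepared pairs $(u_\lambda,w_\lambda)$, $\lambda=3,4,\dots$, such that, as $\lambda\to\infty$,
\begin{align}
N_\delta(u_\lambda-u,w_\lambda-w)&\to0\quad\text{for each }0<\delta\le1, \label{eq:w1}\\
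\|u_\lambda-u\|_{L^2(L^4)}^2+\|u_\lambda w_\lambda-uw\|_*&\le M+o(1), \label{eq:w2}\\
\|E(u_\lambda,w_\lambda)-E(u,w)-F\|_*&\to0. \label{eq:w3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:inductive}]
Given $\eta>0$, write $-E(u,w)=F_1+\dots+F_6$ as in \eqref{eq:decomp}. Each $F_j$ is of type (H) or (V), and the corresponding costs satisfy $\sum_jM_j\le C(\|E(u,w)\|_*+T\eta)$. Apply Lemma~\ref{lem:wave} to $(u,w)$ with $F_1$, then to the resulting pair with $F_2$, and so on. Each time, take $\lambda$ so large that the quantities in \eqref{eq:w1} and \eqref{eq:w3} and the term $o(1)$ in \eqref{eq:w2} are at most $\eta$. Let $(u_+,w_+)$ be the sixth pair.

Since $E(u,w)+\sum_jF_j=0$, we have $\|E(u_+,w_+)\|_*\le6\eta$. Also $N_\delta(u_+-u,w_+-w)\le36\eta$, and the left-hand side of \eqref{eq:ind2} is at most $6\sum_j(M_j+\eta)$. A sufficiently small $\eta$ gives the result.
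\end{proof}

It remains to prove Lemma~\ref{lem:wave}. From now on, implicit constants may depend on everything except $\lambda$, and all limits are taken as $\lambda\to\infty$.

\subsection{The parameters}

In case (H) let $(r,q)\coloneqq(2,q_1)$ and fix $s$ with $s_1<s<2/q_1-1$. In case (V) let $(r,q,s)\coloneqq(q_2,q_3,s_3)$. In both cases $r\ge2$, and \eqref{eq:constraints} gives $1/q-1/r>s/r\ge0$. We define $\nu$ and $\kappa$, and with them $g$ and $\zeta$, by
\begin{equation}\label{eq:kappa}
\nu\coloneqq\log\lambda,\qquad\kappa^{1/q-1/r}=\lambda^s .
\end{equation}
Thus $\kappa$ is a positive power of $\lambda$, and
\begin{equation}\label{eq:gamma}
\kappa^{1/r}=\lambda^\gamma\qquad\text{with}\qquad\gamma=\frac{s/r}{1/q-1/r}<1 .
\end{equation}
The horizontal and vertical amplitudes of the wave are
\begin{equation}\label{eq:alphabeta}
(\alpha,\beta)\coloneqq
\begin{cases}
(1,0)&\text{in case (H)},\\
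\big(\nu\kappa^{1/r-1/2},\ \nu^{-1}\kappa^{1/2-1/r}\big)&\text{in case (V)}.
\end{cases}
\end{equation}
In case (V) we have $\alpha\beta=1$, and $\alpha\to0$ because $q_2>2$. So in both cases $\alpha$ and $\alpha\beta$ are bounded,
\begin{equation}\label{eq:ab-bounds}
\alpha\le\nu\kappa^{1/r-1/2},\qquad\beta\le\nu^{-1}\kappa^{1/2-1/r},
\end{equation}
and
\begin{equation}\label{eq:Flimit}
F_\lambda\coloneqq\alpha^2\,\PP\nabla_h\cdot(a^2\xi\otimes\xi)+\alpha\beta\,\partial_za\,\xi\longrightarrow F\quad\text{uniformly on }\T^3\times[0,T].
\end{equation}

\subsection{Definition of the perturbation}

Let $\varphi\coloneqq2\pi\lambda\,\xi^\perp\cdot x_h$ and $\psi\coloneqq\sqrt2\sin\varphi$. Then
\begin{equation}\label{eq:psi}
\xi\cdot\nabla_h\psi=0,\qquad\partial_z\psi=0,\qquad\psi^2-1=-\cos2\varphi .
\end{equation}
The modulated shear wave is
\begin{equation}\label{eq:V}
V\coloneqq\nabla_h^\perp\Big(\frac{\sqrt2\,a\cos\varphi}{2\pi\lambda}\Big)=\psi\,a\xi+\frac{\sqrt2\cos\varphi}{2\pi\lambda}\,\nabla_h^\perp a .
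\end{equation}
Fix $\theta\in C_c^\infty(I)$ with $\theta a=a$. We define the principal perturbation $(u_p,w_p)$, the background $(U,W)$ including a temporal corrector, and the new pair by
\begin{align*}
(u_p,w_p)&\coloneqq(\alpha gV,\ \beta g\theta\psi),\\
(U,W)&\coloneqq(u+\zeta F,\ w-\zeta\,\partial_z^{-1}\nabla_h\cdot F),\\
(u_\lambda,w_\lambda)&\coloneqq(U+u_p,\ W+w_p).
\end{align*}
The pair $(U,W)$ satisfies \eqref{eq:div} because $\nabla_h\cdot\overline F=0$, and we have $\nabla_h\cdot u_p=\partial_zw_p=0$. The fields $F$ and $V$ have zero spatial mean, and all the added terms are smooth with compact support in $\T^3\times I$. Hence $(u_\lambda,w_\lambda)$ is well-prepared. By \eqref{eq:g}, for every $n$,
\begin{equation}\label{eq:corrector}
\|U-u\|_{L^\infty(C^n)}+\|W-w\|_{L^\infty(C^n)}\lesssim\nu^{-1}\to0 .
\end{equation}

\section{Estimates on the perturbation}\label{sec:est-pert}

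\subsection{Sobolev norms}

Lemma~\ref{lem:osc} and \eqref{eq:V} give, for every $\sigma\in\R$ and uniformly in $t$,
\begin{equation}\label{eq:Vsob}
\|V\|_{H^\sigma}+\|\partial_tV\|_{H^\sigma}+\|\psi\|_{H^\sigma}\lesssim\lambda^\sigma .
\end{equation}
Together with \eqref{eq:g} and \eqref{eq:ab-bounds}, this yields for $0<b\le\infty$
\begin{equation}\label{eq:master}
\|u_p\|_{L^b(H^\sigma)}\lesssim\nu\,\kappa^{1/r-1/b}\lambda^\sigma,\qquad
\|w_p\|_{L^b(H^\sigma)}\lesssim\nu^{-1}\kappa^{1/r'-1/b}\lambda^\sigma .
\end{equation}

\begin{proof}[Proof of \eqref{eq:w1}]
By \eqref{eq:corrector} it suffices to show that $N_\delta(u_p,w_p)\to0$. We insert \eqref{eq:kappa} into \eqref{eq:master}. In case (H) we have $\widetilde{u_p}=0$ and $w_p=0$, while $\|u_p\|_{L^{q_1}(H^{s_1})}\lesssim\nu\lambda^{s_1-s}\to0$. In case (V) we have $\overline{u_p}=0$, while
\begin{align*}
\|u_p\|_{L^{q_2-}(L^2)}+\|u_p\|_{L^{q_3-}(H^{s_3})}&\lesssim\nu\kappa^{-\delta}\big(1+\kappa^{1/q_2-1/q_3}\lambda^{s_3}\big)=2\nu\kappa^{-\delta}\to0,\\
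\|w_p\|_{L^{q_2'}(L^2)}+\|w_p\|_{L^{q_3'}(H^{-s_3})}&\lesssim\nu^{-1}\big(1+\kappa^{1/q_3-1/q_2}\lambda^{-s_3}\big)=2\nu^{-1}\to0 .\qedhere
\end{align*}
\end{proof}

\subsection{Quadratic terms}

\begin{lemma}\label{lem:quadratic}
Up to terms that tend to zero in $\|\cdot\|_*$,
\begin{align}
\nabla_h\cdot(u_\lambda\otimes u_\lambda-u\otimes u)&=\alpha^2g^2\,\nabla_h\cdot(a^2\xi\otimes\xi), \label{eq:quad-h}\\
\partial_z^j(u_\lambda w_\lambda-uw)&=\alpha\beta g^2\,\partial_z^ja\,\xi\qquad(j=0,1). \label{eq:quad-v}
\end{align}
\end{lemma}

\begin{proof}
We expand the products. By \eqref{eq:corrector}, $U\otimes U-u\otimes u$ and $UW-uw$ tend to zero uniformly. The terms $U\otimes u_p$, $u_p\otimes U$ and $u_pW$ tend to zero in $L^1(L^2)$, because $U$ and $W$ are uniformly bounded and $\|u_p\|_{L^1(L^2)}\lesssim\nu\kappa^{-1/2}$ by \eqref{eq:master}. In $u_p\otimes u_p$ and $u_pw_p$, replacing $V$ by $\psi a\xi$ causes a pointwise error $O(g^2/\lambda)$, and $\|g^2\|_{L^1(0,T)}\lesssim1$. Therefore
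\begin{align*}
u_\lambda\otimes u_\lambda-u\otimes u&=\alpha^2g^2\psi^2a^2\xi\otimes\xi+o(1),\\
u_\lambda w_\lambda-uw&=\alpha\beta g^2\psi^2a\xi+\beta g\psi\,\theta U+o(1)
\end{align*}
in $L^1(L^2)$. These remainders and their first spatial derivatives tend to zero in $\|\cdot\|_*$.

Apply $\nabla_h\cdot$ to the first line and $\partial_z^j$ to the second. By \eqref{eq:psi} no derivative falls on $\psi$, so the explicit terms become
\[
\alpha^2g^2\psi^2\,\nabla_h\cdot(a^2\xi\otimes\xi)\qquad\text{and}\qquad\alpha\beta g^2\psi^2\,\partial_z^ja\,\xi+\beta g\psi\,\theta\,\partial_z^jU .
\]
Now $\|g^2\|_{L^1(0,T)}$ and $\beta\|g\|_{L^1(0,T)}$ are bounded, by \eqref{eq:g} and \eqref{eq:ab-bounds}. Hence Lemma~\ref{lem:osc} with $\sigma=-1$ gives, for every smooth $f$ and with a constant independent of $f$,
\begin{equation}\label{eq:osc}
\|g^2(\psi^2-1)f\|_*+\|\beta g\psi f\|_*\lesssim\lambda^{-1}\|f\|_{L^\infty(H^1)} .
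\end{equation}
We may thus replace $\psi^2$ by $1$. We may also discard the term containing $U$, since $\theta\,\partial_z^jU$ is bounded in $L^\infty(H^1)$ by \eqref{eq:corrector}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:w2}]
By \eqref{eq:V} and \eqref{eq:corrector}, $|u_\lambda-u|\le\sqrt2\,\alpha|g||a\xi|+O(|g|/\lambda+1/\nu)$ pointwise. This and \eqref{eq:quad-v} with $j=0$ give
\[
\|u_\lambda-u\|_{L^2(L^4)}^2+\|u_\lambda w_\lambda-uw\|_*\le\int_0^Tg^2\Big(2\alpha^2\|a\xi\|_{L^4}^2+\alpha\beta\|a\xi\|_{H^{-1}}\Big)\dt+o(1).
\]
The functions $\|a\xi\|_{L^4}^2$ and $\|a\xi\|_{H^{-1}}$ of $t$ are Lipschitz, supported in $I$ and independent of $\lambda$. By \eqref{eq:average}, replacing $g^2$ by $1$ changes the integral by $O(1/\nu)$. The resulting integral tends to $M$, because $(\alpha^2,\alpha\beta)$ equals $(1,0)$ in case (H) and tends to $(0,1)$ in case (V).
\end{proof}

\section{Estimate on the error}\label{sec:est-error}

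\begin{proof}[Proof of \eqref{eq:w3}]
Since $\partial_t\zeta=1-g^2$, we have
\[
\partial_t(u_\lambda-u)=(1-g^2)F+\zeta\,\partial_tF+\partial_tu_p .
\]
The second term is $O(1/\nu)$ uniformly. For the third, \eqref{eq:Vsob}, \eqref{eq:g}, \eqref{eq:ab-bounds} and \eqref{eq:gamma} give
\[
\|\partial_tu_p\|_*\lesssim\alpha\big(\|\partial_tg\|_{L^1(0,T)}+\|g\|_{L^1(0,T)}\big)\lambda^{-1}\lesssim\nu^2\kappa^{1/r}\lambda^{-1}=(\log\lambda)^2\lambda^{\gamma-1}\to0 .
\]
We add $\PP$ applied to \eqref{eq:quad-h}, and \eqref{eq:quad-v} with $j=1$. Up to terms that tend to zero in $\|\cdot\|_*$, the result is
\[
E(u_\lambda,w_\lambda)-E(u,w)=(1-g^2)F+g^2F_\lambda=F+g^2(F_\lambda-F).
\]
Finally, $\|g^2(F_\lambda-F)\|_*\to0$ by \eqref{eq:Flimit} and $\|g^2\|_{L^1(0,T)}\lesssim1$.
\end{proof}

This completes the proof of Lemma~\ref{lem:wave}, and with it the proofs of Proposition~\ref{prop:inductive} and Theorem~\ref{thm:main}.

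\begin{remark}
The variant in \cite[Remark~1.5]{BMT}, in which
\[
\widetilde u\in L^{q_2}(L^2)\cap L^{q_3}(H^{s_3}),\qquad w\in L^{q_2'-}(L^2)\cap L^{q_3'-}(H^{-s_3}),
\]
also holds under \eqref{eq:constraints}. Use these spaces in $N_\delta$, and interchange $\nu$ and $\nu^{-1}$ in case (V) of \eqref{eq:alphabeta}. The two bounds for case (V) in the proof of \eqref{eq:w1} become $\nu^{-1}$ and $\nu\kappa^{-\delta}$, and \eqref{eq:osc} acquires a harmless factor $\nu$. Since $q_3'>1$, the sequence $w^n$ still converges in the sense of distributions. The rest of the proof is unchanged.
\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BMT0} D.~W. Boutros, S.~Markfelder and E.~S. Titi. On energy conservation for the hydrostatic Euler equations: an Onsager conjecture. \emph{Calc. Var. Partial Differential Equations}, 62:219, 2023.

\bibitem{BMT} D.~W. Boutros, S.~Markfelder and E.~S. Titi. Nonuniqueness of generalised weak solutions to the primitive and Prandtl equations. \emph{J. Nonlinear Sci.}, 34(4):68, 2024. Statement numbers refer to arXiv:2305.14505, version dated March 21, 2024.

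\bibitem{BMT2} D.~W. Boutros, S.~Markfelder and E.~S. Titi. A generalized framework for $L^r$ convex integration and its application to geophysical models. arXiv:2606.12192, 2026.

\bibitem{BV} T.~Buckmaster and V.~Vicol. Nonuniqueness of weak solutions to the Navier--Stokes equation. \emph{Ann. of Math.}, 189:101--144, 2019.

\bibitem{CT} C.~Cao and E.~S. Titi. Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics. \emph{Ann. of Math.}, 166:245--267, 2007.

\bibitem{CL1} A.~Cheskidov and X.~Luo. Nonuniqueness of weak solutions for the transport equation at critical space regularity. \emph{Ann. PDE}, 7:2, 2021.

\bibitem{CL2} A.~Cheskidov and X.~Luo. Sharp nonuniqueness for the Navier--Stokes equations. \emph{Invent. Math.}, 229:987--1054, 2022.

\bibitem{CL3} A.~Cheskidov and X.~Luo. Extreme temporal intermittency in the linear Sobolev transport: almost smooth nonunique solutions. arXiv:2204.08950, 2022.

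\bibitem{CM} E.~Chiodaroli and M.~Mich\'alek. Existence and non-uniqueness of global weak solutions to inviscid primitive and Boussinesq equations. \emph{Comm. Math. Phys.}, 353:1201--1216, 2017.

\bibitem{DaS} S.~Daneri and L.~Sz\'ekelyhidi, Jr. Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.}, 224:471--514, 2017.

\bibitem{DS1} C.~De~Lellis and L.~Sz\'ekelyhidi, Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math.}, 170:1417--1436, 2009.

\bibitem{DS2} C.~De~Lellis and L.~Sz\'ekelyhidi, Jr. Dissipative continuous Euler flows. \emph{Invent. Math.}, 193:377--407, 2013.

\bibitem{HK} M.~Hieber and T.~Kashiwabara. Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces. \emph{Arch. Ration. Mech. Anal.}, 221:1077--1115, 2016.

\bibitem{KTVZ} I.~Kukavica, R.~Temam, V.~Vicol and M.~Ziane. Local existence and uniqueness for the hydrostatic Euler equations on a bounded domain. \emph{J. Differential Equations}, 250:1719--1746, 2011.

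\bibitem{MS} S.~Modena and L.~Sz\'ekelyhidi, Jr. Non-uniqueness for the transport equation with Sobolev vector fields. \emph{Ann. PDE}, 4:18, 2018.

\bibitem{Nash} J.~Nash. $C^1$ isometric imbeddings. \emph{Ann. of Math.}, 60:383--396, 1954.

\bibitem{Renardy} M.~Renardy. Ill-posedness of the hydrostatic Euler and Navier--Stokes equations. \emph{Arch. Ration. Mech. Anal.}, 194:877--886, 2009.

\bibitem{Shnirelman} A.~Shnirelman. On the nonuniqueness of weak solution of the Euler equation. \emph{Comm. Pure Appl. Math.}, 50:1261--1286, 1997.

\end{thebibliography}
}

\end{document}
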